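\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermal Relaxation and Heat Blanketing of Strangelet Crusts on Quark Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work we treat analytically the cooling of quark stars whose crust is made of strangelets. A previous numerical study of one such crust found a relaxation time of about one year, and no usable signature in older stars. We consider every surface tension $\sigma$ for which the crust exists, and revise both conclusions. (i) We derive upper and lower bounds on the relaxation time from the nonlinear heat equation. For a strange quark mass $m_s=100$~MeV and a core above $10^8$~K, the crust of a $1.42M_\odot$ star lags the core by less than ten days with the standard electron conductivity, and by less than four weeks with a deliberately pessimistic one. The bound holds for any cooling history of the core, and thus for any pairing gap. It scales as $m_s^{12}R^4(1-2M/R)^{1/2}/M^2$. (ii) The thermal resistance of the crust is proportional to $\sigma$. In the standard analytic envelope model, the relaxed star is at least ten times brighter than a star with an iron envelope and the same core temperature.
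\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If strange quark matter is absolutely stable~\cite{Bodmer,Witten}, some compact stars may consist almost entirely of it. What is seen of such a star depends on the thin layer that covers it. Alcock, Farhi and Olinto~\cite{AFO} showed that this layer can be a nuclear crust extending down to neutron drip.

Jaikumar, Reddy and Steiner~\cite{JRS} proposed a different crust. When the surface tension $\sigma$ of quark matter is small, the outer layers break up into charged drops (strangelets) immersed in electrons. Alford et al.~\cite{ARRS} found the critical surface tension with Debye screening included, and Alford and Eby~\cite{AE} computed the thickness of the crust numerically and made a rough estimate of its conductivity. Watts and Reddy~\cite{WR} studied its oscillations and the melting of its outer part.

In a young star the crust remains hotter than the core until its heat has been conducted inward. Lattimer et al.~\cite{Lattimer} and Gnedin et al.~\cite{Gnedin} measured this stage by the age $t_w$ at which the cooling curve is steepest. They found $t_w\propto\Delta R^2(1-2M/R)^{-3/2}$, where $\Delta R$ is the crust thickness, with a coefficient fitted to simulations (see also~\cite{Sales}). The usual analytic expressions for this time, such as that of Ref.~\cite{HL}, are estimates made at a fixed temperature.

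The closest work to ours is that of Zapata, Negreiros, Sales and Jaikumar~\cite{Zapata}, who simulated quark stars with both kinds of crust. They obtained $t_w\sim100$~yr for the nuclear crust of Ref.~\cite{BPS} and $t_w\sim1$~yr for a strangelet crust about $20$~m thick, each roughly linear in the stellar mass. They concluded that only very young stars can separate the two cases. The recent work known to us concerns newborn bare quark stars~\cite{PXV,PV} and the structure of low-mass strangelet objects~\cite{ZN}, and does not revisit these results.

Here we replace the single simulated crust by closed formulas in the quark matter parameters and $\sigma$, and we bound the relaxation without linearizing the heat equation. We also derive the heat blanketing by strangelets, which persists after the crust has relaxed.

In Sec.~\ref{sec:model} we obtain the structure and thermal properties of the crust. Section~\ref{sec:cooling} contains the relaxation bounds, the heat blanketing, and their consequences for paired cores and for observations. We conclude in Sec.~\ref{sec:conclusions}. We set $G=c=\hbar=k_B=1$ and $\alpha=1/137$. Our numbers are evaluations of the formulas given; no simulation was performed.

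\section{MICROSCOPIC MODEL}\label{sec:model}

Following Refs.~\cite{JRS,ARRS,AE}, we describe quark matter by its charge density $n_Q$ at zero electron chemical potential $\mu_e$, its charge susceptibility $\chi_Q$, and its energy density $\epsilon_0$ at zero pressure. It is neutral at $\mu_e=\mu_0\equiv n_Q/\chi_Q$, and its Debye length is $\lambda_D=(4\pi\alpha\chi_Q)^{-1/2}$. For free quarks with chemical potential $\mu$,
\begin{equation}
n_Q=\frac{m_s^2\mu}{2\pi^2},\qquad \chi_Q=\frac{2\mu^2}{\pi^2}.
\end{equation}
We compute the structure at zero temperature, with massless electrons of density $n_e=\mu_e^3/3\pi^2$. The strangelets are dilute, and we neglect the energy of their mutual interaction.

Consider a drop of radius $d$ and charge density $q$, together with its electrons. Its Gibbs energy per unit drop volume, relative to neutral quark matter, is
\begin{equation}\label{gibbs}
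\mathcal G=\frac{q^2}{2\chi_Q}-(\mu_0-\mu_e)q+\frac{3\sigma}{d}+\frac{4\pi}{5}\alpha q^2d^2 .
\end{equation}
The assumption of uniform charge is checked below. The condition $\partial\mathcal G/\partial d=0$ makes the surface energy twice the Coulomb energy, as for nuclei~\cite{BBP}. In terms of the charge $Z=4\pi d^3q/3$ and mass $m=4\pi d^3\epsilon_0/3$ of the drop, it reads
\begin{equation}\label{virial}
Zq=\frac{5\sigma}{2\alpha},\qquad \frac{Z^2}{m}=\frac{5\sigma}{2\alpha\epsilon_0}.
\end{equation}
Thus $Z^2/m$ is the same at all depths.

The condition $\partial\mathcal G/\partial q=0$ gives
\begin{equation}\label{stationary}
\mu_e=\mu_0-\frac{q}{\chi_Q}-\frac{3\sigma}{qd},\qquad
\mathcal G=\frac{3\sigma}{2d}-\frac{q^2}{2\chi_Q}.
\end{equation}
The transition to the core occurs at $\mathcal G=0$. There $d=\sqrt{5/2}\,\lambda_D$ and $q=sn_Q/2$, where
\begin{equation}
s^2\equiv\frac{\sigma}{\sigma_{\rm crit}},\qquad
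\sigma_{\rm crit}=\frac{\sqrt{5/2}}{12}\,\frac{n_Q^2\lambda_D}{\chi_Q}.
\end{equation}
Let $y=\mu_e/\mu_0$ and $\xi=q/n_Q$. Since $d\propto q^{-2/3}$, Eqs.~\eqref{virial} and \eqref{stationary} become
\begin{equation}\label{profile}
y=1-\xi-\left(\frac{s^4}{16\xi}\right)^{1/3},\qquad Z=\frac{Z_0s^2}{2\xi},
\end{equation}
with $Z_0=5\sigma_{\rm crit}/\alpha n_Q$. Going inward, $y$ increases from $0$ to $y_t=1-s$, while $\xi$ decreases from a surface value $a$ to $s/2$. Setting $y=0$ gives
\begin{equation}
s^4=16a(1-a)^3,\qquad \tfrac12<a<1 .
\end{equation}
The charge is therefore smallest at the surface, where it is $Z_s=Z_0s^2/2a$. The cube root in Eq.~\eqref{profile} grows with depth from the value $1-a$, so
\begin{equation}\label{xibound}
\xi\le a-y .
\end{equation}

Let $z$ be the proper depth, $e^\phi=(1-2M/R)^{1/2}$, and $g=Me^{-\phi}/R^2$ the surface gravity. The mass density is $\epsilon=\epsilon_0n_e/q$ and $dP=n_e\,d\mu_e$. Hydrostatic equilibrium, $dP=g\epsilon\,dz$, then gives
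\begin{equation}\label{hydro}
dz=\frac{q\,d\mu_e}{g\epsilon_0}.
\end{equation}
Because $d\mathcal G/d\mu_e=q$, the proper thickness of the crust is $H=-\mathcal G(\mu_e=0)/g\epsilon_0$, or
\begin{equation}\label{thickness}
H=a(2a-1)H_0,\qquad H_0=\frac{n_Q\mu_0}{2g\epsilon_0},
\end{equation}
and $\Delta R=e^\phi H$.

We can check these formulas against calculations that include screening. In Ref.~\cite{ARRS} the energy gained by charging a drop is proportional to $(x-\tanh x)/x^3$, with $x=d/\lambda_D$. Minimizing Eq.~\eqref{gibbs} over $q$ gives $1/(3+6x^2/5)$ in its place. The two differ by less than $0.6\%$ for $x\le\sqrt{5/2}$, and our coefficient in $\sigma_{\rm crit}$ is $0.1318$ against their $0.1325$. Table~I of Ref.~\cite{AE} lists six crusts with $\lambda_D=4.82$~fm, of thickness $9$, $67$, $25$, $220$, $160$ and $39$~m. With the free-quark value $\epsilon_0=320$~MeV\,fm$^{-3}$, Eq.~\eqref{thickness} gives $9$, $66$, $25$, $203$, $143$ and $39$~m.

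Our reference star is taken from Ref.~\cite{Zapata}: $M=1.42M_\odot$, $R=12.78$~km, $m_s=100$~MeV and $\epsilon_0=154$~MeV\,fm$^{-3}$. We use $\mu=280$~MeV, close to the zero-pressure value for their bag parameters. Then
\begin{gather}
\mu_0=8.93~{\rm MeV},\quad \sigma_{\rm crit}=0.112~{\rm MeV\,fm^{-2}},\nonumber\\
Z_0=21.1,\quad H_0=34.2~{\rm m},\quad e^\phi=0.820 .\label{reference}
\end{gather}
The largest thickness is $\Delta R=28$~m, or $20$~m for their $2M_\odot$ star, in line with the value they quote.

This crust is liquid when the star is young. Freezing requires the Coulomb parameter $\Gamma=\alpha Z^{5/3}\mu_e/[(9\pi/4)^{1/3}T]$ to reach $175$~\cite{VP}. At a given temperature, $\Gamma$ is largest at the base, where $Z^{5/3}\mu_e=Z_0^{5/3}\mu_0s^{5/3}(1-s)$. This is maximal at $s=5/8$, so no layer freezes above $6.3\times10^7$~K.

We therefore use the electron conductivity of a Coulomb liquid~\cite{YU,VP},
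\begin{equation}\label{kappa}
\kappa=\frac{T}{r(z)},\qquad r=\frac{12\alpha^2Z\Lambda}{\pi\mu_e}.
\end{equation}
The standard value of the Coulomb logarithm is $\Lambda\simeq1$. We also construct a pessimistic value. Ignoring the correlations and finite size of the strangelets, which reduce the scattering, and keeping only electron screening, one has
\begin{equation}
\Lambda=\frac12\int_0^1\frac{u(1-u)\,du}{(u+\alpha/\pi)^2}=2.05 .
\end{equation}
Electron-electron collisions add a term $Z_{ee}/Z$. From Eqs.~(10) and (12) of Ref.~\cite{SY}, $Z_{ee}=9.46\,\vartheta I(\vartheta)$, where $\vartheta=(4\alpha/\pi)^{1/2}\mu_e/T$ and $I$ is their collision integral for ultrarelativistic electrons. Their fits (21)--(23) give a maximum $\vartheta I\simeq0.48$ near $\vartheta=2$, so $Z_{ee}<5$. Our pessimistic value, applied to the whole crust, is
\begin{equation}
\Lambda_{\max}=2.05+5/Z_s .
\end{equation}

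For the heat capacity per unit volume we take
\begin{equation}\label{cv}
c_v=\gamma T+b,\quad \gamma=\frac{\mu_e^2}{3}+3\mu^2\frac{n_e}{q},\quad b=\frac{3n_e}{Z}.
\end{equation}
The two terms of $\gamma$ come from the electrons and from the quarks inside the drops. For the quarks we use the bulk value, which pairing or shell gaps would lower. The term $b$ comes from the motion of the drops. It is the Dulong--Petit value, which a Coulomb liquid reaches only near freezing.

\section{Cooling}\label{sec:cooling}

To leading order in $\Delta R/R$, the relativistic equations of thermal balance and transport reduce to
\begin{equation}\label{heat}
c_v\,\partial_tT=\partial_z(\kappa\,\partial_zT)-Q_\nu,\qquad z_0<z<H .
\end{equation}
Here $Q_\nu\ge0$ is the neutrino emissivity and $t$ is local time. A distant observer measures $t^\infty=e^{-\phi}t$. As usual, the layers above a depth $z_0$ form a stationary envelope. The boundary conditions are
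\begin{equation}\label{bc}
\kappa\,\partial_zT|_{z_0}=F(T_b),\qquad T(H,t)=T_c(t).
\end{equation}
Here $T_b=T(z_0,t)$, $T_c$ is the temperature at the edge of the core, and $F=\sigma_{\rm SB}T_s^4\ge0$ is the flux radiated at surface temperature $T_s$.

We take all coefficients to be smooth, with $c_v,\kappa>0$. The parabolic comparison principle~\cite{PW} then applies: lowering the initial or boundary temperatures, or adding heat losses, cannot raise the solution anywhere.

\subsection{Thermal Relaxation}\label{sec:relax}

The relaxation is controlled by two integrals over the crust,
\begin{equation}\label{moments}
\tau=\int_{z_0}^H\!\mathcal R\gamma\,dz,\qquad
\Theta=\int_{z_0}^H\!\mathcal Rb\,dz,
\end{equation}
where $\mathcal R(z)=\int_z^Hr\,dz'$ measures the thermal resistance between depth $z$ and the core. Fix temperatures $0<T_1<T_2<T_i$, and let $\Phi(T)=\tau T^2/2+\Theta T$. We will prove three statements, valid for arbitrary positive profiles $r$, $\gamma$ and $b$.

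(i) \emph{Upper bound.} Suppose only that $\kappa\ge T/r$ and $c_v\le\gamma T+b$ for $T_1\le T\le T_i$. If $T\le T_i$ at a time $t_1$, and $T_c\le T_1$ from then on, the whole crust has $T\le T_2$ for all $t\ge t_1+t_*$, where
\begin{equation}\label{tstar}
t_*=\tau\!\left[1+\ln\frac{T_i^2-T_1^2}{T_2^2-T_1^2}\right]
+\frac{\Theta}{T_1}\!\left[1+\ln\frac{T_2+T_1}{T_2-T_1}\right].
\end{equation}

(ii) \emph{Exact mean delay.} Suppose that $\kappa=T/r$, $c_v=\gamma T+b$ and $Q_\nu=F=0$, and that the crust starts at the uniform temperature $T_i$ at $t=0$. If $T_c$ decreases from $T_i$ to $T_1$ in any manner, then
\begin{equation}\label{sumrule}
\int_0^\infty\frac{T_b^2-T_c^2}{T_i^2-T_1^2}\,dt=\tau+\frac{2\Theta}{T_i+T_1}.
\end{equation}

(iii) \emph{Lower bound.} In the setting of (ii), the time $t_2$ at which $T_b$ reaches $T_2$ satisfies
\begin{equation}\label{lower}
t_2\ge\frac{2[\Phi(T_a)-\Phi(T_2)]}{T_a^2-T_1^2}
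\end{equation}
for every $T_a$ with $T_2<T_a\le T_i$.

The double integration used below comes from the time-lag method for diffusion through membranes~\cite{Frisch,Crank}, and (ii) is an identity of that type. The further step in (i) turns it into a pointwise bound, which needs only inequalities for $\kappa$ and $c_v$.

To prove (i), let $U$ solve Eqs.~\eqref{heat} and \eqref{bc} with the same functions $\kappa$ and $c_v$, but with $Q_\nu=F=0$, $U(z,t_1)=T_i$ and $U(H,t)=T_1$. By comparison, $T\le U$ and $T_1\le U\le T_i$. The shifted solution $U(z,t+h)$, $h>0$, has lower initial data and the same boundary data, so $\partial_tU\le0$. One integration of the heat equation gives
\begin{equation}
-\kappa\,\partial_zU=\int_{z_0}^zc_v\,(-\partial_tU)\,dz'\ge0 .
\end{equation}
The hottest point is therefore the top, with temperature $U_b$. Multiplying by $U/\kappa\le r$ and using $c_v\le\gamma U+b$, we find
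\begin{equation}
-U\partial_zU\le-r\,\partial_t\!\int_{z_0}^z\left(\tfrac12\gamma U^2+bU\right)dz' .
\end{equation}
We integrate from $z_0$ to $H$ and exchange the two integrals. The result is
\begin{equation}\label{key}
\frac{U_b^2-T_1^2}{2}\le-\frac{dE}{dt},
\end{equation}
where
\begin{equation}
E=\int_{z_0}^H\mathcal R\left(\tfrac12\gamma U^2+bU\right)dz .
\end{equation}

Define a mean temperature $\bar U$ by $\Phi(\bar U)=E$. It starts at $T_i$ and satisfies $T_1\le\bar U\le U_b$. Equation~\eqref{key} gives
\begin{equation}
(\tau\bar U+\Theta)\frac{d\bar U}{dt}\le-\frac{\bar U^2-T_1^2}{2}.
\end{equation}
Hence $\bar U$ falls to $T_2$ within a time
\begin{multline}\label{stage1}
\int_{T_2}^{T_i}\frac{2(\tau T+\Theta)}{T^2-T_1^2}\,dT\\
\le\tau\ln\frac{T_i^2-T_1^2}{T_2^2-T_1^2}+\frac{\Theta}{T_1}\ln\frac{T_2+T_1}{T_2-T_1}.
\end{multline}
Now integrate Eq.~\eqref{key} over a further interval $\delta t=\tau+\Theta/T_1$. Since $U_b$ does not increase, its value at the end of this interval obeys
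\begin{equation}
\delta t\,\frac{U_b^2-T_1^2}{2}\le\Phi(T_2)-\Phi(T_1)\le\delta t\,\frac{T_2^2-T_1^2}{2}.
\end{equation}
Thus $T\le U_b\le T_2$ from then on. Adding $\delta t$ to Eq.~\eqref{stage1} proves (i).

Under the assumptions of (ii), the same two integrations can be applied to $T$ itself, and they give the equality
\begin{equation}\label{identity}
\frac{T_b^2-T_c^2}{2}=-\frac{dE}{dt}.
\end{equation}
Comparison gives $T\ge T_1$, and (i) then implies $T\to T_1$ uniformly. So $E$ runs from $\Phi(T_i)$ to $\Phi(T_1)$, and integration over time gives Eq.~\eqref{sumrule}.

For (iii), we lower the initial temperature to $T_a$ and hold the core at $T_1$, which can only shorten $t_2$. In this problem $E(0)=\Phi(T_a)$ and $E(t_2)\le\Phi(T_2)$. Equation~\eqref{identity} gives $-dE/dt\le(T_a^2-T_1^2)/2$, and Eq.~\eqref{lower} follows.

We call the crust relaxed when it is within $10\%$ of $T_1$. For $T_2=1.1T_1$, $T_a=2T_1$, $T_i=10^3T_1$ and a core held at $T_1$, the bounds combine into
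\begin{equation}\label{twosided}
0.93\,\tau+0.6\,\frac{\Theta}{T_1}\le t_2\le16.4\,\tau+4.05\,\frac{\Theta}{T_1}.
\end{equation}

We now evaluate $\tau$ and $\Theta$ for strangelets. By Eqs.~\eqref{hydro} and \eqref{kappa}, $r\,dz$ contains the composition only through the product $Zq$. Equation~\eqref{virial} therefore gives
\begin{equation}\label{resistance}
\mathcal R=\frac{30\alpha\Lambda\sigma}{\pi g\epsilon_0}\ln\frac{y_t}{y}.
\end{equation}
We set $z_0=0$ in Eq.~\eqref{moments}. This only enlarges the integrals, so the resulting upper bounds hold wherever the envelope is cut. Using Eq.~\eqref{cv} and $\sigma=\alpha Z_0n_Qs^2/5$, we obtain
\begin{align}
\tau&=\frac{8\alpha^2\Lambda}{\pi}Z_0\mu_0H_0^2\,s^2K,\label{tau}\\
\Theta&=\frac{48\alpha^2\Lambda}{\pi^3}\mu_0^2H_0^2\,J .\label{Theta}
\end{align}
The integrals $K$ and $J$ are bounded by means of Eq.~\eqref{xibound}:
\begin{align}
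K&=\int_0^{y_t}\!\left(y^2\xi+\tfrac32y^3\right)\ln\frac{y_t}{y}\,dy
\le\frac{ay_t^3}{9}+\frac{y_t^4}{32},\label{K}\\
J&=\int_0^{y_t}\!y^3\xi^2\ln\frac{y_t}{y}\,dy
\le\frac{a^2y_t^4}{16}-\frac{2ay_t^5}{25}+\frac{y_t^6}{36}.\label{J}
\end{align}

The bound on $J$ is the integral of $y^3(a-y)^2\ln(y_t/y)$. It grows with $a$ and $y_t$, that is, with decreasing $\sigma$. Hence $J\le37/3600$, a value approached as $\sigma\to0$. Also $s^2(1-s)^3\le108/3125$ and $s^2(1-s)^4\le16/729$, so $s^2K<4.53\times10^{-3}$. For the reference star and $T_1=10^8$~K,
\begin{equation}
\tau\le0.64\,\Lambda~{\rm h},\qquad \Theta/T_1\le43\,\Lambda~{\rm h}.
\end{equation}

At fixed $T_2/T_1$, the time $t_*$ decreases with $T_1$. Therefore, for any initial temperature up to $10^{11}$~K and any nonincreasing $T_c(t)$,
\begin{equation}\label{lag}
T(z,t)\le1.1\max\{T_c(t-t_*),\,10^8~{\rm K}\}
\end{equation}
for $t\ge t_*$, with
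\begin{equation}\label{main}
t_*^\infty\le9.4\,\Lambda~{\rm days}\quad\text{for every }\sigma<\sigma_{\rm crit}.
\end{equation}
Table~\ref{tab:times} shows that the bound falls to hours as $\sigma$ grows. For the pessimistic conductivity we require only that a strangelet carry at least one unit of charge. Then $a\le0.92$, $\Theta/T_1\le15.4\Lambda$~h and $\Lambda_{\max}\le7.05$, which gives $t_*^\infty<27$~days.

\begin{table}[t]
\caption{\label{tab:times}Crusts of the reference star. The last four columns are upper bounds from Eqs.~\eqref{tstar} and \eqref{tau}--\eqref{J}, for $T_i=10^{11}$~K, $T_1=10^8$~K and $T_2=1.1T_1$.}
\begin{tabular}{cccccccc}
\hline\hline
$a$ & $\sigma/\sigma_{\rm crit}$ & $Z_s$ & $\Delta R$ & $\tau/\Lambda$ & $\Theta/\Lambda T_1$ & \multicolumn{2}{c}{$t_*^\infty$ (days)}\\
 & & & (m) & (h) & (h) & $\Lambda=1$ & $\Lambda_{\max}$\\ \hline
0.92 & 0.087 & 1.0 & 22 & 0.54 & 15.4 & 3.6 & 26\\
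0.80 & 0.32 & 4.2 & 13 & 0.38 & 2.6 & 0.85 & 2.8\\
0.70 & 0.55 & 8.3 & 7.8 & 0.12 & 0.34 & 0.17 & 0.44\\
\hline\hline
\end{tabular}
\end{table}

These bounds constrain the temperature rather than its slope. To compare with $t_w\sim1$~yr, we ask how much relaxation can remain at that age. An unpaired core has the direct Urca emissivity $(457/630)G_F^2\cos^2\theta_C\,\alpha_s\mu^2\mu_0T^6$~\cite{Iwamoto,SS} and heat capacity $3\mu^2T$. With $\alpha_s=0.4$, it cools as
\begin{equation}\label{core}
T_c\simeq1.7\times10^8\,(t/{\rm yr})^{-1/4}~{\rm K}.
\end{equation}
For $T_2=1.01T_1$ and $T_1\ge10^8$~K, Eq.~\eqref{tstar} gives $t_*^\infty<40$~days even in the pessimistic case. At an age of one year, therefore,
\begin{equation}
T_b/T_c\le1.01\,(365/325)^{1/4}<1.04 .
\end{equation}
Since $T_s\propto T_b^{0.55}$~\cite{GPE}, the surface is then at most about $2\%$ hotter than it would be with an isothermal crust. Heat stored in this crust cannot produce a marked drop of the cooling curve at one year.

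The crust mass quoted in Ref.~\cite{Zapata}, $\sim10^{-5}M_\odot$, exceeds the $7\times10^{-7}M_\odot$ that our parameters give for $\sigma\to0$. If we instead fix $\mu_0$ and $H_0$ from their mass and thickness, we find $17.5$~MeV and $24$~m. This only doubles the bound \eqref{main}.

Statement (i) also applies to a nuclear crust. For constant $Z$ and $Z/m$, with $\mu_e=\mu_t$ at the base, Eq.~\eqref{moments} gives
\begin{equation}
\tau=\frac{4\alpha^2Z\Lambda\mu_tH^2}{9\pi},\qquad
\Theta=\frac{3\alpha^2\Lambda\mu_t^2H^2}{4\pi^3}.
\end{equation}
For $Z=36$, $\mu_t=26$~MeV and $H=600$~m we get $t_*^\infty\simeq120\Lambda$~yr, which is compatible with Ref.~\cite{Zapata}. This crust freezes, so it may relax well before the bound.

We turn to the dependence on the parameters. At fixed $\sigma/\sigma_{\rm crit}$, both $\tau$ and $\Theta$ are proportional to $\mu_0^2H_0^2$. For given $\mu$, $\epsilon_0$ and temperatures,
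\begin{equation}\label{scaling}
t_*^\infty\propto\Lambda\,m_s^{12}\,\frac{R^4}{M^2}\left(1-\frac{2M}{R}\right)^{1/2}.
\end{equation}
For $\Lambda=1$, the bound \eqref{main} reaches one year only at $m_s\simeq135$~MeV.

The factor containing $M$ and $R$ is the scaling of Ref.~\cite{Lattimer} with $\Delta R$ eliminated. It is exact for $t_w$ itself when $T_c$ is fixed, $Q_\nu=0$ and $F\propto g$. Indeed, $\partial_z=g\epsilon\,\partial_P$, so the solution then depends only on $P$ and $g^2t$. For the stars of Ref.~\cite{Zapata}, with $M/M_\odot=1.42$, $1.60$, $1.82$ and $2.00$, the factor takes the relative values $1$, $0.87$, $0.73$ and $0.63$. These lie close to a straight line, which accounts for the linear trend found there.

\subsection{Heat Blanketing}\label{sec:blanket}

After relaxation, the surface temperature is set by the resistance of the outermost layers, which are also made of strangelets. We use the standard analytic model of an unmagnetized envelope~\cite{VP}. The plasma is fully ionized, and heat is carried by electrons and by radiation with free-free opacity. We neglect the ion pressure, and the dependence of the Coulomb and Gaunt factors on composition.

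In this model $n_e$ is a function of $P$ and $T$. The electron conductivity is proportional to $1/Z$. So is the radiative conductivity, because the absorption coefficient is proportional to $Zn_e^2$. Thus $W(P,T)\equiv Zn_e\kappa$ does not depend on the composition. Combining $F=\kappa\,dT/dz$ with $dP/dz=gmn_e/Z$ gives
\begin{equation}\label{envelope}
\frac{dT}{dP}=\frac{X}{W(P,T)},\qquad X=\frac{FZ^2}{gm},
\end{equation}
with $T\to0$ as $P\to0$. This combination is known for ordinary envelopes~\cite{VP}. For strangelets, Eq.~\eqref{virial} makes $X$ independent of depth, although $Z$ and $m$ both vary. Strangelet and iron envelopes with the same $X$ therefore have the same profile $T(P)$.

The solution of Eq.~\eqref{envelope} increases with both $X$ and $P$. Consider an iron envelope that reaches the temperature $T_c$ at a pressure no smaller than that at the base of the strangelet crust. The usual base density of $10^{10}$~g\,cm$^{-3}$, where $\mu_e=8.6$~MeV, meets this condition for our parameters when $Z_s\ge1$. To reach the same $T_c$, the strangelet envelope needs an equal or larger $X$. With $m_u$ the atomic mass unit, it follows that
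\begin{equation}\label{eta}
\eta\equiv\frac{F}{F_{\rm Fe}}\ge\frac{26^2}{56m_u}\,\frac{2\alpha\epsilon_0}{5\sigma}
=\frac{1.15~{\rm MeV\,fm^{-2}}}{\sigma}.
\end{equation}
Equality holds for equal base pressures. Since the crust exists only for $\sigma<\sigma_{\rm crit}$, the reference star has
\begin{equation}\label{eta10}
\eta>10,\qquad T_s>1.78\,T_{s,\rm Fe}.
\end{equation}

The neglected effects become of order unity for the smallest charges, but the enhancement does not rely on the opacity model. For classical ions, the ion mass enters only through hydrostatic equilibrium. A strangelet envelope of fixed $Z$ and $m$ therefore transmits exactly $m/m_Z$ times the flux of the ordinary element with that charge and mass $m_Z$, at equal base temperature and pressure. For example, the last row of Table~\ref{tab:times} has $Z\simeq8$ and $m\simeq100m_u$ at the surface, which gives six times the flux of an oxygen envelope.

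\subsection{Superfluidity Effects}

As in Ref.~\cite{Zapata}, we allow pairing in the core only. The gap then enters Eqs.~\eqref{heat} and \eqref{bc} only through $T_c(t)$. The bounds \eqref{lag} and \eqref{main} hold for every gap and pairing pattern, and the mean delay \eqref{sumrule} between two given temperatures does not depend on them.

Pairing does determine how the factor $\eta$ changes the later evolution. We treat $\eta$ as constant, and denote by a tilde the cooling curve of the same isothermal star computed with an iron envelope. If pairing shuts off the neutrinos, the star obeys $C(T)\dot T=-\eta L_{\rm Fe}(T)$, where $L_{\rm Fe}=4\pi R^2F_{\rm Fe}$. For any heat capacity $C(T)$ the solution is $T(t)=\tilde T(\eta t)$, so
\begin{equation}\label{paired}
T_s(t)=\eta^{1/4}\,\tilde T_s(\eta t).
\end{equation}

For an unpaired core we use the customary power-law model~\cite{PGW},
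\begin{equation}
C_1T\dot T=-NT^6-\eta ST^p,
\end{equation}
with constants $C_1$, $N$, $S$ and $p\simeq2.2$. Substitution shows that $T(t)=A\tilde T(A^4t)$ is a solution when $A^{6-p}=\eta$. Since $T_s^4\propto\eta T^p$, we find, once the initial temperature has been forgotten,
\begin{equation}\label{unpaired}
T_s(t)=A^{3/2}\,\tilde T_s(A^4t),\qquad A=\eta^{1/(6-p)}.
\end{equation}
In both limits the cooling curve is shifted rigidly in the $\ln T_s$--$\ln t$ plane. An unpaired star is brighter by the factor $\eta$ during the neutrino era, and its photon era begins earlier by the factor $A^4>11$.

\subsection{Comparison with Observed Data}

The relaxation of the reference crust is over within weeks, when the star would still be hidden by the supernova ejecta. Its heat blanketing, however, acts at the ages of the objects collected in Ref.~\cite{Potekhin}.

For an estimate we combine Eq.~\eqref{core} with the iron-envelope relation of Ref.~\cite{GPE}, $T_b=1.288\times10^8\,(T_{s6}^4/g_{14})^{0.455}$~K. Here $T_{s6}=T_s/10^6$~K and $g_{14}=g/10^{14}$~cm\,s$^{-2}$. In the neutrino era, the unpaired reference star then has
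\begin{equation}
L^\infty\simeq5\times10^{31}\,\eta\left(\frac{t^\infty}{10^3~{\rm yr}}\right)^{-0.55}{\rm erg\,s^{-1}}.
\end{equation}
With an iron envelope this is below the luminosity of the faint young pulsar J0205+6449, about $2\times10^{32}$~erg\,s$^{-1}$~\cite{Potekhin}. With $\eta=10$--$30$ it is $(5$--$15)\times10^{32}$~erg\,s$^{-1}$ at $10^3$~yr, within the range of observed young stars. The argument that unpaired quark stars are too cold is thus weakened for young objects.

Old, warm objects become harder to explain, because Eqs.~\eqref{paired} and \eqref{unpaired} move the end of each cooling track to an age at least ten times smaller. We have not fitted the data. Light-element envelopes have a similar effect~\cite{PCY}, so a high luminosity alone would not identify a strangelet crust.

\section{DISCUSSION \& CONCLUSIONS}\label{sec:conclusions}

We have obtained the structure, relaxation and heat blanketing of a strangelet crust analytically, over the whole range of surface tensions. Because $Z^2/m$ is constant through the crust, its thermal resistance is proportional to $\sigma$. For $m_s=100$~MeV, the crust follows a core hotter than $10^8$~K with a delay of less than ten days, or four weeks in the pessimistic case. This is much shorter than the year reported in Ref.~\cite{Zapata}. That work does not list the strangelet charges or crust conductivity it used, so we cannot locate the origin of the difference. We also find that the crust matters long after relaxation, since it raises the luminosity at a given core temperature by an order of magnitude or more.

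The relaxation bounds are exact consequences of Eq.~\eqref{heat} and the stated assumptions on $\kappa$ and $c_v$. Their numerical values rest on the liquid-drop model, which omits the curvature and shell energies that matter for the smallest drops. They also use a fixed structure and degenerate, massless electrons. The fixed structure and the degeneracy fail in the first, hottest stage of the star's life, although within the model the initial temperature enters only through a logarithm. The factor in Eq.~\eqref{eta10} has the accuracy of the analytic envelope model.

Magnetic fields and realistic opacities are the natural next ingredients. For the envelope, the mass scaling of Sec.~\ref{sec:blanket} allows existing calculations for ordinary elements to be carried over to strangelets.

\begin{thebibliography}{99}
\bibitem{Bodmer} A. R. Bodmer, Phys. Rev. D \textbf{4}, 1601 (1971).
\bibitem{Witten} E. Witten, Phys. Rev. D \textbf{30}, 272 (1984).
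\bibitem{AFO} C. Alcock, E. Farhi, and A. Olinto, Astrophys. J. \textbf{310}, 261 (1986).
\bibitem{JRS} P. Jaikumar, S. Reddy, and A. W. Steiner, Phys. Rev. Lett. \textbf{96}, 041101 (2006).
\bibitem{ARRS} M. G. Alford, K. Rajagopal, S. Reddy, and A. W. Steiner, Phys. Rev. D \textbf{73}, 114016 (2006).
\bibitem{AE} M. G. Alford and D. A. Eby, Phys. Rev. C \textbf{78}, 045802 (2008).
\bibitem{WR} A. L. Watts and S. Reddy, Mon. Not. R. Astron. Soc. \textbf{379}, L63 (2007).
\bibitem{Lattimer} J. M. Lattimer, K. A. Van Riper, M. Prakash, and M. Prakash, Astrophys. J. \textbf{425}, 802 (1994).
\bibitem{Gnedin} O. Y. Gnedin, D. G. Yakovlev, and A. Y. Potekhin, Mon. Not. R. Astron. Soc. \textbf{324}, 725 (2001).
\bibitem{Sales} T. Sales et al., Astron. Astrophys. \textbf{642}, A42 (2020).
\bibitem{HL} L. Henyey and J. L'Ecuyer, Astrophys. J. \textbf{156}, 549 (1969).
\bibitem{Zapata} J. Zapata, R. Negreiros, T. Sales, and P. Jaikumar, arXiv:2201.06928; Astron. Astrophys. \textbf{663}, A19 (2022).
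\bibitem{BPS} G. Baym, C. Pethick, and P. Sutherland, Astrophys. J. \textbf{170}, 299 (1971).
\bibitem{PXV} M. Prakapenia, C.-J. Xia, and G. Vereshchagin, arXiv:2607.25766.
\bibitem{PV} M. Prakapenia and G. Vereshchagin, arXiv:2609.34820.
\bibitem{ZN} J. J. Zapata Campos and R. Negreiros, arXiv:2605.18260.
\bibitem{BBP} G. Baym, H. A. Bethe, and C. J. Pethick, Nucl. Phys. A \textbf{175}, 225 (1971).
\bibitem{VP} J. Ventura and A. Y. Potekhin, arXiv:astro-ph/0104003.
\bibitem{YU} D. G. Yakovlev and V. A. Urpin, Sov. Astron. \textbf{24}, 303 (1980).
\bibitem{SY} P. S. Shternin and D. G. Yakovlev, Phys. Rev. D \textbf{74}, 043004 (2006).
\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations} (Prentice-Hall, 1967), Chap.~3.
\bibitem{Frisch} H. L. Frisch, J. Phys. Chem. \textbf{61}, 93 (1957).
\bibitem{Crank} J. Crank, \emph{The Mathematics of Diffusion}, 2nd ed. (Clarendon Press, 1975).
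\bibitem{Iwamoto} N. Iwamoto, Ann. Phys. (N.Y.) \textbf{141}, 1 (1982).
\bibitem{SS} T. Sch\"afer and K. Schwenzer, Phys. Rev. D \textbf{70}, 114037 (2004).
\bibitem{GPE} E. H. Gudmundsson, C. J. Pethick, and R. I. Epstein, Astrophys. J. \textbf{272}, 286 (1983).
\bibitem{PGW} D. Page, U. Geppert, and F. Weber, Nucl. Phys. A \textbf{777}, 497 (2006).
\bibitem{Potekhin} A. Y. Potekhin, D. A. Zyuzin, D. G. Yakovlev, M. V. Beznogov, and Yu. A. Shibanov, Mon. Not. R. Astron. Soc. \textbf{496}, 5052 (2020).
\bibitem{PCY} A. Y. Potekhin, G. Chabrier, and D. G. Yakovlev, Astron. Astrophys. \textbf{323}, 415 (1997).
\end{thebibliography}

\end{document}
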